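\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\pkl}{\mathbb{P}^{(k)}_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\varepsilon}

\title{\bf The hypergraph Tur\'an problem for long linear paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pkl$ be the $k$-uniform linear path with $\ell$ edges, and let $t=\lfloor(\ell-1)/2\rfloor$. F\"uredi, Jiang and Seiver proved that for $k\ge4$ and very large $n$ its Tur\'an number is
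$$\binom nk-\binom{n-t}k\quad(\ell\text{ odd}),\qquad \binom nk-\binom{n-t}k+\binom{n-t-2}{k-2}\quad(\ell\text{ even}),$$
and they conjectured that $n\ge Ck\ell$ should suffice. Keevash, Lifshitz, Long and Minzer confirmed this when $k$ exceeds a large constant. We prove the formula, with uniqueness of the extremal family, for every $k\ge3$, $\ell\ge\ell_0(k)$ and $n\ge\frac43k\ell$. This settles the remaining cases of the conjecture. We also determine the Tur\'an number asymptotically, as $\ell\to\infty$, for all $n\ge(k+1)\ell$. The answer involves further constructions, and for every large $k$ we find the asymptotically sharp value of $n/\ell$ at which the formula begins to hold.
\end{abstract}

\section{Introduction}

We identify a $k$-uniform hypergraph on $[n]=\{1,\dots,n\}$ with its edge set $\cF\subseteq\binom{[n]}k$, and also call the edges \emph{members}. The \emph{degree} $\deg_\cF(W)$ of a set $W$ is the number of members containing $W$. The \emph{Tur\'an number} $\ex_k(n,H)$ is the largest size of a family $\cF\subseteq\binom{[n]}k$ with no copy of $H$, and an $H$-free family of this size is \emph{extremal}.

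Exact Tur\'an results are usually proved first for $n$ very large in terms of $H$. Finding their true range is a separate problem, because the host eventually has little more room than $H$ needs. Matchings are the standard example. Erd\H os \cite{Erdos} showed that for large $n$ a family with no $t+1$ disjoint members has at most $\binom nk-\binom{n-t}k$ members. For fixed $k$ and large $t$, Cao, Liu and Zhang \cite{CLZ} recently reached the range $n\ge(k+1)t$. Chi, Sun and Wang \cite{CSW} then solved the problem for all $n$, showing that the only competing construction is a clique.

Here we study the range of the corresponding theorem for linear paths. Two features distinguish paths from matchings. A path is connected, and some of its vertices serve two edges. The second feature produces constructions that lie between the clique and the family of all $k$-sets meeting a fixed set, and these can beat both.

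\section{The problem for long paths and main results}

For graphs we have the following bound, which we also use in the proofs.

\begin{theorem}{\bf(Erd\H os--Gallai \cite{EG})}\label{EG}
An $n$-vertex graph without a path of $\ell$ edges has at most $(\ell-1)n/2$ edges.
\end{theorem}

The \emph{linear path} $\pkl$ consists of $k$-sets $F_1,\dots,F_\ell$ in which consecutive sets share exactly one vertex and all other pairs are disjoint. It has $(k-1)\ell+1$ vertices. Throughout,
$$t=\lfloor(\ell-1)/2\rfloor .$$
Fix a $t$-set $S\subseteq[n]$. For odd $\ell$, let $\cS(n,k,\ell)$ consist of all $k$-sets meeting $S$. For even $\ell$, add all $k$-sets that avoid $S$ and contain two fixed vertices. At most $2t$ edges of a linear path meet $S$, and no two share two vertices, so $\cS(n,k,\ell)$ is $\pkl$-free. We are interested in the equality
\begin{equation}\label{formula}
\ex_k(n,\pkl)=|\cS(n,k,\ell)|=\binom nk-\binom{n-t}k+
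\begin{cases}0&\ell\text{ odd},\\ \binom{n-t-2}{k-2}&\ell\text{ even}.\end{cases}
\end{equation}

\begin{theorem}{\bf(F\"uredi--Jiang--Seiver \cite{FJS}; see also \cite{KMV,JPR})}\label{old}
For fixed $k,\ell\ge3$, equality \eqref{formula} holds for all sufficiently large $n$.
\end{theorem}

The case $k\ge4$ is the main theorem of \cite{FJS}. The case $k=3$ is due to Kostochka, Mubayi and Verstra\"ete \cite{KMV} for $\ell\ge4$, and to Jackowska, Polcyn and Ruci\'nski \cite{JPR} for $\ell=3$. The proof in \cite{FJS} needs $k\ell=O(\log\log n)$, and its authors conjectured that $k\ell$ may be as large as a constant times $n$. The strongest result in this direction that we know of concerns large uniformities.

\begin{theorem}{\bf(Keevash--Lifshitz--Long--Minzer \cite{KLLM})}\label{KLLM}
There is a constant $C_0$ such that \eqref{formula} holds whenever $\ell\ge3$, $k\ge C_0$ and $n\ge C_0k\ell$.
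\end{theorem}

Some lower bound on $n/\ell$ is forced by the following families. For $2\le j\le k$ fix a set $A$ of $(j-1)\ell$ vertices, and put
$$\cA_j=\Big\{F\in\tbinom{[n]}k:\ |F\cap A|\ge j\Big\}.$$
A linear path satisfies $\sum_{i=1}^\ell|F_i\cap A|\le|A|+\ell-1<j\ell$, so $\cA_j$ is $\pkl$-free. The family $\cA_k$ is a clique. If $\ell\to\infty$ and $\ell/n\to\mu\in(0,\frac1{k-1}]$, then the densities of $\cS(n,k,\ell)$ and $\cA_j$ tend to
$$p_1(\mu)=1-(1-\mu/2)^k\quad\text{and}\quad p_j(\mu)=\Pr\big(\Bin(k,(j-1)\mu)\ge j\big),$$
respectively. Let $p(\mu)=\max_{1\le j\le k}p_j(\mu)$.

\begin{lemma}\label{theta}
For each $k\ge3$ there is $\theta_k\in(k-1,\frac43k)$ such that $p_1(\mu)-\max_{j\ge2}p_j(\mu)$ is positive for $0<\mu<1/\theta_k$ and negative for $1/\theta_k<\mu\le1/(k-1)$. For all large $k$ we have $\theta_k>k+1$.
\end{lemma}

\begin{theorem}{\bf(Main result)}\label{main}
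Let $k\ge3$ and $\e>0$. If $\ell\ge\ell_0(k,\e)$ and
$$n\ge\max\{k+1,\ \theta_k+\e\}\cdot\ell,$$
then \eqref{formula} holds, and $\cS(n,k,\ell)$ is the only extremal family up to isomorphism. In particular, this is true for $\ell\ge\ell_0(k)$ and $n\ge\frac43k\ell$.
\end{theorem}

By Lemma~\ref{theta}, equality \eqref{formula} fails for large $\ell$ when $(k-1)\ell\le n\le(\theta_k-\e)\ell$. So the range in Theorem~\ref{main} is asymptotically best possible whenever $\theta_k\ge k+1$, and thus for all large $k$. The next result also applies below this threshold.

\begin{theorem}\label{asymptotic}
Fix $k\ge3$. As $\ell\to\infty$, uniformly for $n\ge(k+1)\ell$,
$$\ex_k(n,\pkl)=(1+o(1))\,p(\ell/n)\binom nk .$$
\end{theorem}

\begin{corollary}\label{conj}
There is an absolute constant $C$ such that \eqref{formula} holds for all $k\ge3$, $\ell\ge3$ and $n\ge Ck\ell$.
\end{corollary}

\begin{proof}
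Theorem~\ref{KLLM} covers $k\ge C_0$, and Theorem~\ref{main} covers $k<C_0$ with $\ell\ge\ell_0(k)$. Theorem~\ref{old} covers the finitely many remaining pairs $(k,\ell)$.
\end{proof}

When $n=O(\ell)$ we follow the scheme used for matchings in \cite{CLZ}: weak regularity, linear programming duality, a tail inequality with its equality case, and a local argument. The link between duality and tail inequalities was developed in \cite{AFHRRS}. Deriving such inequalities from the theorem of Vlassis and Thomas \cite{VT} and a bound on caps of a simplex is an idea of Fu et al.\ \cite{Fu}, also used in \cite{CLZ}. Paths require a different inequality, with up to $k$ competing extremal distributions, and its proof is our main new step.

Section 3 contains this inequality and the proof of Lemma~\ref{theta}. Section 4 gives the asymptotic bound and a stability statement for $n=O(\ell)$. Section 5 treats large $n/\ell$. In Section 6 we obtain the exact result, and Section 7 has some remarks and a problem. From now on $k\ge3$ is fixed. We write $a\ll b$ to mean that $a$ is chosen sufficiently small in terms of $b$ and $k$.

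\section{Caps of a simplex and a tail inequality}

For $x\in[0,\infty)^k$ let
$$f(x)=x_1+\dots+x_k-\tfrac12\max_{i\ne j}(x_i+x_j).$$
The discount reflects the two vertices that an inner edge of a path shares with its neighbors. The function $f$ is symmetric, homogeneous and nondecreasing in each coordinate. The aim of this section is the following.

\begin{theorem}\label{tail}
Let $0<\mu<1/k$, and let $X=(X_1,\dots,X_k)$ have independent, identically distributed coordinates in $[0,2]$ with mean at most $\mu$. Then $\Pr(f(X)\ge1)\le p(\mu)$. If also $\mu<1/\theta_k$, then equality implies $\Pr(X_1=2)=\mu/2$ and $\Pr(X_1=0)=1-\mu/2$.
\end{theorem}

Let $(D_0,\dots,D_k)$ be uniformly distributed on the simplex $\{d_i\ge0,\ \sum d_i=1\}$, and define
$$K_\mu(x)=\Pr(x_1D_1+\dots+x_kD_k\le\mu).$$
This function is symmetric and nonincreasing in each coordinate. The following result, conjectured by Gaffke, is Theorem 1 of \cite{VT} after scaling.

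\begin{theorem}{\bf(Vlassis--Thomas \cite{VT})}\label{VT}
If $X_1,\dots,X_k$ are independent and nonnegative with means at most $\mu$, then $\Pr(K_\mu(X)\le\alpha)\le\alpha$ for every $\alpha\in[0,1]$.
\end{theorem}

We therefore maximize $K_\mu$ subject to $f=1$. Put $c_1=c_2=\frac12$, $c_3=\dots=c_k=1$ and
$$\Delta=\Big\{x:\ x_1\ge\dots\ge x_k\ge0,\ \sum c_ix_i=1\Big\}.$$
This is a simplex. Its vertices are $v_1=(2,0,\dots,0)$ and, for $2\le j\le k$, the vector $v_j$ whose first $j$ coordinates equal $1/(j-1)$ and whose others are $0$. Since $D_1+\dots+D_j$ is distributed as the $j$th smallest of $k$ independent uniform points of $[0,1]$, we have
$$K_\mu(v_j)=p_j(\mu)\qquad(1\le j\le k).$$

\begin{proof}[Proof of Lemma~\ref{theta}]
The number $1-p_j(\mu)$ is the relative volume of the part of a $k$-dimensional simplex where a fixed linear function is at least $\mu$. By the Brunn--Minkowski inequality its $k$th root is concave in $\mu$. Hence
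$$\min_{j\ge2}(1-p_j(\mu))^{1/k}-(1-\mu/2)$$
is concave on $[0,\frac1{k-1}]$. It vanishes at $0$ and is negative at $\frac1{k-1}$. For the first assertion it suffices to show that it is positive at $\mu=3/(4k)$.

Let $m=j-1\ge1$, $u=1-m/k$ and $b_i=\Pr(\Bin(k,\frac{3m}{4k})=i)$. Stirling's formula gives $b_m\le\Pr(\Bin(k,m/k)=m)\le(2\pi mu)^{-1/2}$. For $i\ge m$ we have $b_{i+1}\le rb_i$, where $r=\frac{3mu}{(m+1)(1+3u)}$. Also
$$\frac r{1-r}=\frac{3mu}{m+1+3u}\le\frac{3mu}{m+4u}\le\frac34\sqrt{mu}.$$
Thus $p_j(\mu)\le3/(4\sqrt{2\pi})<0.3<1-e^{-3/8}<p_1(\mu)$.

Finally, let $\mu=1/(k+1)$, $j=\lfloor k/2\rfloor$ and $k\to\infty$. Then $p_j(\mu)\to\frac12$ by the central limit theorem, while $p_1(\mu)\to1-e^{-1/2}<0.4$.
\end{proof}

Now fix $0<\mu<1/k$ and $x\in\Delta$. Put $x_0=0$ and $y_j=x_j-\mu$ for $0\le j\le k$. Since $x_1\ge1/(k-1)$, we have $y_0<0<y_1$. Let $E_0,\dots,E_k,E$ be independent exponential variables of mean $1$, and let $Y=\sum_{j=0}^ky_jE_j$. Taking $D_j=E_j/\sum_iE_i$ shows that $K_\mu(x)=\Pr(Y\le0)$. Let $g(u)>0$ be the density of $Y+(u-\mu)E$ at $0$. With $\chi(s)=\prod_{j=0}^k(1-\mathrm iy_js)^{-1}$, Fourier inversion gives
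$$K_\mu(x)=\frac12-\frac1\pi\int_0^\infty\frac{\operatorname{Im}\chi(s)}s\,ds,\qquad
g(u)=\frac1{2\pi}\int_{-\infty}^\infty\frac{\chi(s)}{1-\mathrm i(u-\mu)s}\,ds .$$
We regard $K=K_\mu(x)$ as a function of $y_0,\dots,y_k$. As $\chi(s)=O(s^{-2})$ locally uniformly, $K$ is continuously differentiable. It is also unchanged by scaling all the $y_j$. Hence
\begin{equation}\label{first}
\frac{\partial K}{\partial y_j}=-g(x_j),\qquad\sum_{j=0}^ky_j\,g(x_j)=0 .
\end{equation}
Call $x$ \emph{smooth} unless it has the form $(a,\mu,\dots,\mu)$. Near a smooth point $\chi(s)=O(s^{-3})$. There $g$ is continuously differentiable, $K$ is twice continuously differentiable, and differentiating under the integral gives
\begin{equation}\label{second}
\frac{\partial^2K}{\partial y_i\,\partial y_j}=-(1+\delta_{ij})\,g[x_i,x_j].
\end{equation}
Here $g[u,v]=(g(u)-g(v))/(u-v)$ and $g[u,u]=g'(u)$. We use the same notation for other functions.

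The next fact is a special case of Ball's extension of Busemann's theorem \cite{Ball}. We include a direct proof.

\begin{lemma}\label{convex}
The function $1/g$ is convex.
\end{lemma}

\begin{proof}
Take $u_1<u_2<u_3$ and put $z_i=u_i-\mu$. Let $\psi$ be the density of $Y+\sum_{i=1}^3z_iE_i'$, where the $E_i'$ are further independent exponentials. It is log-concave, being a convolution of log-concave densities. It is twice continuously differentiable because at least four coefficients are nonzero. Removing the summand $z_iE_i'$ applies the operator $1+z_i\frac{d}{dy}$ to the density. Thus, evaluating $\psi$ and its derivatives at $0$,
$$g(u_1)=\psi+(z_2+z_3)\psi'+z_2z_3\psi'',$$
and symmetrically for $u_2,u_3$. Substitution shows that the second divided difference of $1/g$ at $u_1,u_2,u_3$ equals
$$\frac{(\psi')^2-\psi\psi''}{g(u_1)g(u_2)g(u_3)}.$$
This is nonnegative by log-concavity.
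\end{proof}

Perturbation arguments for weighted sums of gamma variables appear, for example, in \cite{SB}. The one below is adapted to $\Delta$.

\begin{lemma}{\bf(The vertex lemma)}\label{vertex}
For $0<\mu<1/k$, every maximum point of $K_\mu$ on $\Delta$ is a vertex of $\Delta$.
\end{lemma}

\begin{proof}
For $x\in\Delta$ let $a_1>\dots>a_r$ be its distinct positive coordinates. Let $m_s$ be the multiplicity of $a_s$, and let $C_s$ be the sum of the $c_i$ with $x_i=a_s$. The vertices are the points with $r=1$. Call $x$ \emph{stationary} if $r\ge2$ and there is $\lambda>0$ with $m_sg(a_s)=\lambda C_s$ for all $s$. The $a_s$ can be varied freely subject to $\sum C_sa_s=1$. So by \eqref{first}, a maximum point that is not a vertex is stationary.

Consider any stationary $x$. Put $\rho=\lambda/g$, and let $z\ge1$ be the number of zeros among $x_0,\dots,x_k$. Since $\sum C_s=k-z$, the second identity in \eqref{first} reads $\lambda(1-(k-z)\mu)=z\mu g(0)$. Therefore
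\begin{equation}\label{rho}
\rho(0)=\frac{z\mu}{1-k\mu+z\mu}<1\le\frac{m_s}{C_s}=\rho(a_s)\qquad(1\le s\le r).
\end{equation}
At a point $(a,\mu,\dots,\mu)$ we have $g(0)=(a-\mu)/a^2<1/a=g(\mu)$, contrary to \eqref{rho}. So $x$ is smooth. By Lemma~\ref{convex} and \eqref{rho}, we have $\rho'>0$ on $[a_r,\infty)$.

Move $a_1$ with velocity $1/C_1$ and $a_2$ with velocity $-1/C_2$. Using \eqref{second} and $-g[u,v]=\lambda\rho[u,v]/(\rho(u)\rho(v))$, we find that the second derivative of $K_\mu$ in this direction is $\lambda Q$, where
\begin{equation}\label{Q}
Q=\Big(1+\frac1{m_1}\Big)\rho'(a_1)+\Big(1+\frac1{m_2}\Big)\rho'(a_2)-2\rho[a_1,a_2].
\end{equation}

\medskip
{\bf Claim 1.} A stationary maximum point has $r=2$, $m_1\ge2$ and $m_2=1$.

\medskip
{\it Proof of Claim 1.} If $m_1=1$, then $Q>0$, because $\rho'(a_1)\ge\rho[a_1,a_2]$ and $\rho'(a_2)>0$. Hence $m_1\ge2$. Then $\rho(a_s)=1$ for all $s\ge2$, which forces $r=2$. Suppose $m_2\ge2$. Increase the first coordinate equal to $a_2$ and decrease the last one at the same rate. We stay in $\Delta$, the first derivative of $K_\mu$ is $0$, and the second is $-2g'(a_2)>0$. This contradicts maximality. \hfill$\Box$

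\medskip
It remains to examine the edges of $\Delta$ joining $v_m$ to $v_{m+1}$, where $2\le m<k$. For $0<b\le1/m$, let $x(b)$ consist of $m$ coordinates equal to $a=(1-b)/(m-1)$, one equal to $b$, and zeros. Put $J(b)=K_\mu(x(b))$. Then
$$J'(b)=\frac m{m-1}\,g(a)-g(b),$$
so $J'(1/m)>0$. For $b<1/m$ we have $J'(b)=0$ exactly when $x(b)$ is stationary, and then $J''(b)=\lambda Q$.

\medskip
{\bf Claim 2.} There is a strictly decreasing function $T$ on $(\mu,1/m)$ with the following property. Every zero $b$ of $J'$ lies in this interval, and $J''(b)$ has the same sign as $T(b)$.

\medskip
{\it Proof of Claim 2.} Let $J'(b)=0$. Here $z=k-m$, so
$$\rho(a)=\frac m{m-1},\qquad\rho(b)=1,\qquad\rho(0)=1-\kappa,\quad\text{where }\kappa=\frac{1-k\mu}{1-m\mu}\in(0,1).$$
Put $P=(m-1)(a-\mu)>0$, $B=b-\mu$ and $M=P+B=1-m\mu$. Also put $R=\rho[a,b]$, $R_a=\rho[0,a]$ and $R_b=\rho[0,b]$, all of which are positive. Differentiating the second identity in \eqref{first} with respect to $y_j$ gives
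$$\sum_{i=0}^k(1+\delta_{ij})\,y_i\,\frac{\rho[x_i,x_j]}{\rho(x_i)}=1 .$$
For $j=1$ and $j=m+1$ this says
$$\Big(1+\frac1m\Big)P\rho'(a)+BR-MR_a=1,\qquad PR+2B\rho'(b)-MR_b=1 .$$
Moreover $1=(m-1)(a-b)R=(P-(m-1)B)R$. Consequently
$$\Big(1+\frac1m\Big)\rho'(a)=R+\frac{MR_a-mBR}P,\qquad B\big(2\rho'(b)+(m-1)R\big)=MR_b .$$
The last equation shows that $B>0$. Substituting both equations into \eqref{Q}, we get
$$\frac PM\,Q=\frac{PR_b}B+R_a-mR=\frac{\kappa\,(1-b-(m-1)\mu)}{b(b-\mu)}+\frac{1+(m-1)\kappa}{1-b}-\frac m{1-mb}.$$
Let $T(b)$ be the right-hand side. Its first term decreases on $(\mu,1/m)$. The other two terms together have derivative $\frac{1+(m-1)\kappa}{(1-b)^2}-\frac{m^2}{(1-mb)^2}<0$. \hfill$\Box$

\medskip
Suppose $x(b_0)$ is a maximum point with $0<b_0<1/m$. Then $T(b_0)\le0$. Since $J'(1/m)>0$, the minimum of $J$ on $[b_0,1/m]$ is attained at an interior point $b_1$. There $J'(b_1)=0$ and $J''(b_1)\ge0$. Thus $T(b_1)\ge0\ge T(b_0)$, contradicting Claim 2.
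\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
If $f(x)\ge1$, then $K_\mu(x)\le K_\mu(x/f(x))\le p(\mu)$ by Lemma~\ref{vertex}. So the inequality follows from Theorem~\ref{VT}.

For the equality case let $I=(0,\min\{1/k,1/\theta_k\})$. For $\mu\in I$, the only maximum point of $K_\mu$ on $\Delta$ is $v_1$. At $v_1$, \eqref{first} gives $g(0)=g(2)(2-\mu)/(k\mu)>(2-\frac1k)g(2)$. Hence for $j\ge2$ the derivative of $K_\mu$ at $v_1$ in the direction $v_j-v_1$, which is $(2-\frac1{j-1})g(2)-g(0)$, is negative. By continuous differentiability near $v_1$ and compactness elsewhere, for each compact subset of $I$ there is $c>0$ such that
\begin{equation}\label{linear}
K_\mu(x)\le p_1(\mu)-c\,(2-x_1)
\end{equation}
for all $x\in\Delta$ and all $\mu$ in that subset.

Let $\mu\in I$ and $q=\Pr(X_1=2)\le\mu/2$. If $q=\mu/2$, then $X_1$ has the asserted law. Suppose $q<\mu/2$. For small $\e>0$ put
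$$q_\e=\Pr(X_1>2-\e),\qquad r_\e=\E\big[(2-X_1)\mathbf 1_{\{X_1>2-\e\}}\big]\le\e(q_\e-q)=o(\e).$$
Conditioned on $X_1\le2-\e$, the mean of $X_1$ is at most $\mu_\e=(\mu-2q_\e+r_\e)/(1-q_\e)$. As $\e\to0$, this tends to $(\mu-2q)/(1-q)\in I$. Condition on all $X_i$ being at most $2-\e$. By \eqref{linear} and Theorem~\ref{VT}, the event $f(X)\ge1$ then has probability at most $p_1(\mu_\e)-c\e$, with $c$ independent of $\e$. Therefore
$$\Pr(f(X)<1)\ge(1-q_\e)^k\big((1-\mu_\e/2)^k+c\e\big)=\Big(1-\frac{\mu+r_\e}2\Big)^k+c\e(1-q_\e)^k .$$
For small $\e$ this exceeds $(1-\mu/2)^k$, so equality does not hold.
\end{proof}

\section{Weighted components and asymptotic bounds}

We use the weak regularity lemma \cite{Chung} in the following form. For $\e>0$ and $M_0$ there is $M_1$ such that the vertex set of every large $k$-uniform family splits into a set of at most $\e n$ vertices and $M$ \emph{clusters} of equal size $m$, where $M_0\le M\le M_1$, with all but $\e M^k$ of the $k$-sets of clusters $\e$-regular. A $k$-set of clusters is \emph{$\e$-regular} if the density of members with one vertex in each cluster changes by at most $\e$ when the clusters are replaced by any subsets of size at least $\e m$.

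The method of finding long paths inside one component of the reduced hypergraph goes back to \L uczak, and was applied to hypergraph cycles in \cite{Haxell}. For a weight function $w$ and a $k$-set $F$, let $f(w|_F)$ be the value of $f$ at the weights of the elements of $F$.

\begin{lemma}\label{weights}
Let $\delta>0$, $n\ge n_0(k,\delta)$, and let $\cF\subseteq\binom{[n]}k$ be $\pkl$-free. There are disjoint sets $U_1,\dots,U_r\subseteq[n]$ and a function $w:[n]\to[0,2]$ such that
\begin{enumerate}
\item $\sum_{v\in U_i}w(v)\le\ell+\delta n$ for each $i$;
\item all but at most $\delta n^k$ members $F$ lie inside some $U_i$ and satisfy $f(w|_F)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\delta<1$. Let $\gamma=\delta/10$ and $d=\gamma^k/2$, and apply the regularity lemma with $\e<d/2$ and $M_0\ge1/\gamma$. Let $\mathcal R$ be the hypergraph on the clusters whose edges are the $\e$-regular $k$-sets of density at least $\gamma$. A member has \emph{type} $e\in\mathcal R$ if it has one vertex in each cluster of $e$. At most $(2\e+2\gamma)n^k\le\delta n^k$ members have no type.

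Fix a component of $\mathcal R$ with at least one edge, and let $U_i$ be the union of its clusters. For each edge $e$ of the component and each pair $\pi\subset e$, introduce a variable $z(e,\pi)\ge0$. Let $\tau$ be the maximum of $\sum z(e,\pi)$ subject to
$$\sum_{(e,\pi):\,V\in e\setminus\pi}z(e,\pi)+\frac12\sum_{(e,\pi):\,V\in\pi}z(e,\pi)\le1\qquad\text{for every cluster }V .$$
By duality, there are nonnegative weights on the clusters of the component with total $\tau\le M$ and with $f\ge1$ on each of its edges. Reducing any weight above $2$ to $2$ preserves these constraints. Give each vertex the weight of its cluster, and give weight $0$ to vertices outside all the $U_i$. Then item 2 holds, and it remains to show that $\tau m\le\ell+\delta n$.

A \emph{walk} is a sequence $V_0,e_1,V_1,\dots,e_N,V_N$ in which $V_{i-1}$ and $V_i$ are distinct clusters of $e_i\in\mathcal R$. Step $i$ \emph{uses} each cluster of $e_i$ other than $V_{i-1}$ once. For an optimal $z$ and each $(e,\pi)$, take $2\lfloor(1-2\gamma)mz(e,\pi)/2\rfloor$ steps along $e$, alternating between the two clusters of $\pi$. Join these walks by walks of at most $M$ steps each. The result has $N\ge(1-2\gamma)\tau m-O(1)$ steps and uses each cluster at most $(1-2\gamma)m+O(1)$ times. Here $O(1)$ depends only on $k$ and $\delta$.

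We build a linear path whose $i$th edge has type $e_i$. At all times each cluster has at least $\gamma m$ unused vertices. Call a vertex of $V_i$ \emph{typical} if it lies in at least $dm^{k-1}$ members of type $e_{i+1}$ whose other vertices are currently unused. By regularity, fewer than $\e m$ vertices of $V_i$ are not typical.

Start with a typical $u_0\in V_0$. Suppose the first $i$ edges have been chosen, ending at a vertex $u_i\in V_i$ that lies in at least $\frac d2m^{k-1}$ members of type $e_{i+1}$ whose other vertices are unused. If $i+1=N$, add any of them. Otherwise, fewer than $\e m^{k-1}$ of them have an atypical vertex in $V_{i+1}$, so we can add one whose vertex $u_{i+1}\in V_{i+1}$ is typical. The new edge spoils at most $km^{k-2}$ of the members counted at $u_{i+1}$, so the process continues.

We obtain a linear path of length $N$. Hence $N<\ell$, and $\tau m\le\ell+2\gamma n+O(1)\le\ell+\delta n$.
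\end{proof}

Next we show that having several components does not help. For $s>0$ let
$$h(s)=s^k\sup\Pr(f(X)\ge1),$$
where the $X_i$ are independent and identically distributed in $[0,2]$ with mean at most $1/s$. For $s\ge k$ let $H_j(s)=s^kp_j(1/s)$ and $H(s)=\max_jH_j(s)$.

\begin{lemma}\label{components}
There is a continuous nondecreasing function $G$ such that $h(s)\le sG(s)$ for all $s>0$. Moreover, for $\nu\ge k+1$ we have $G(\nu)=H(\nu)/\nu$, and $G(s)<G(\nu)$ whenever $s<\nu$.
\end{lemma}

\begin{proof}
For $s<s'$, replacing each $X_i$ independently by $0$ with probability $1-s/s'$ shows that $h(s)\le h(s')$. (Mixtures of this kind are also used in \cite{CSW}.) So Theorem~\ref{tail} and continuity give $h(s)\le H(s)$ for $s\ge k$. For $s\le k$ they give
$$h(s)\le\min\{s^k,H(k)\}\le sH(k)^{1-1/k}.$$
Define $G(s)=\max\{H(k)^{1-1/k},\,H(s^*)/s^*\}$, where $s^*=\max\{s,k\}$. It suffices to prove that $H(s)/s$ is strictly increasing for $s\ge k$, and that
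\begin{equation}\label{gap}
H(k)^{1-1/k}<H(k+1)/(k+1).
\end{equation}

For $s\ge k$ we have $H_k(s)=(k-1)^k<k^k(1-e^{-1/2})<H_1(k)\le H_1(s)$, so $H=\max_{j<k}H_j$. Let $j<k$, and put $\sigma=\max\{j-1,\frac12\}$. Then $H_j(s)=\sum_{i\ge j}\binom ki\sigma^i(s-\sigma)^{k-i}$, and
$$sH_j'(s)=ks^k\Pr\big(\Bin(k-1,\sigma/s)\ge j\big)>s^k\Pr\big(\Bin(k,\sigma/s)\ge j\big)=H_j(s).$$
The inequality is a union bound: if $k$ trials contain $j$ successes, then some $k-1$ of them do. So $H(s)/s$ is strictly increasing.

For $k=3$ we have $H(3)=91/8$ and $H(4)\ge169/8$, which gives \eqref{gap}. Let $k\ge4$. A binomial distribution with integer mean has that mean as a median \cite{KB}. Together with $p_1(1/k)\le\frac12$, this gives $H(k)\le k^k/2$. By convexity and Bernoulli's inequality,
$$\frac{H_1(k+1)}{k+1}=\frac{(k+1)^k-(k+\frac12)^k}{k+1}\ge\frac{k(k+\frac34)^{k-1}}{2(k+1)}\ge\frac{k^{k-1}}2\cdot\frac{7k-3}{4k+4}.$$
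Since $\frac{7k-3}{4k+4}\ge\frac54>2^{1/k}$, inequality \eqref{gap} follows.
\end{proof}

\begin{proposition}\label{dense}
Consider a sequence of $\pkl$-free families $\cF\subseteq\binom{[n]}k$ with $\ell\to\infty$ and $n/\ell\to\nu\in[k+1,\infty)$. Put $\mu=1/\nu$.
\begin{enumerate}
\item We have $|\cF|\le(p(\mu)+o(1))\binom nk$.
\item If $\nu>\theta_k$ and $|\cF|\ge(p_1(\mu)-o(1))\binom nk$, then at least $(1-o(1))t$ vertices have degree $(1-o(1))\binom{n-1}{k-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{weights} with $\delta\to0$ slowly. Put $L=\ell+\delta n$ and $s_i=|U_i|/L$, with $s_1$ the largest. The weight of a uniformly random vertex of $U_i$ has mean at most $1/s_i$. So at most $h(s_i)L^k/k!$ of the $k$-subsets $F$ of $U_i$ satisfy $f(w|_F)\ge1$. As $\sum s_i\le\nu+o(1)$, Lemma~\ref{components} gives
$$\frac{k!\,|\cF|}{L^k}\le\sum_ih(s_i)+o(1)\le\nu G(s_1)+o(1)\le H(\nu)+o(1).$$
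This proves item 1.

In item 2 we have $p(\mu)=p_1(\mu)$, so the display forces $s_1\to\nu$. Thus $|U_1|=n-o(n)$. Let $X_1,\dots,X_k$ be the weights of independent uniform vertices of $U_1$. Then $\E X_1\le\mu+o(1)$ and $\Pr(f(X)\ge1)\ge p_1(\mu)-o(1)$. The set $\{f\ge1\}$ is closed, so every subsequential weak limit of the law of $X_1$ attains equality in Theorem~\ref{tail}. Hence these laws converge to the two-point law described there.

It follows that $T=\{v\in U_1:w(v)\ge1/k\}$ has $(\mu/2+o(1))n=(1+o(1))t$ elements. Every $k$-subset $F$ of $U_1$ with $f(w|_F)\ge1$ meets $T$, so all but $o(n^k)$ members meet $T$. The number of $k$-sets meeting $T$ is $(p_1(\mu)+o(1))\binom nk$, so only $o(n^k)$ of them are not in $\cF$. Item 2 follows by averaging over $T$.
\end{proof}

\section{Kernel graphs and the sparse range}

When $n/\ell$ is large, the error $o(n^k)$ of Section 4 is too big. We use instead a version of the kernel graph of \cite{FJS}, defined through ordinary degrees. We first record two greedy embeddings.

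\begin{lemma}\label{greedy}
Let $\cH\subseteq\binom{[n]}k$ and $Z\subseteq[n]$. Suppose every member has at least two vertices in $Z$ and every pair has degree at most $D$. If $|\cH|>kqD|Z|$, then $\cH$ contains a linear path of length $q$ whose vertices of degree two all lie in $Z$.
\end{lemma}

\begin{proof}
Repeatedly delete a vertex of $Z$ of degree at most $kqD$, together with the members containing it. Some member survives, and each surviving vertex of $Z$ has degree more than $kqD$. Start from a surviving member. At each step choose a vertex of $Z$ that lies only in the last edge. At most $kqD$ members through it contain another vertex of the path, so the path can be extended.
\end{proof}

\begin{lemma}\label{expand}
Let $2\le j\le k$. If each edge of a copy of $\mathbb P^{(j)}_\ell$ has degree more than $k\ell n^{k-j-1}$ in $\cF\subseteq\binom{[n]}k$, then $\cF$ contains $\pkl$.
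\end{lemma}

\begin{proof}
For $j=k$ the edges are members. Otherwise enlarge them one at a time. Fewer than $k\ell$ vertices have to be avoided, and each excludes at most $n^{k-j-1}$ members.
\end{proof}

\begin{proposition}\label{sparse}
For every $\e>0$ there is $C=C(k,\e)$ with the following property. Let $\ell\ge C$ and $n\ge C\ell$, and let $\cF\subseteq\binom{[n]}k$ be $\pkl$-free with $|\cF|\ge\binom nk-\binom{n-t}k$. Then at least $(1-\e)t$ vertices have degree at least $(1-\e)\binom{n-1}{k-1}$.
\end{proposition}

\begin{proof}
Choose $1/C\ll\gamma\ll\beta\ll\delta\ll\e$. Implicit constants below depend only on $k$. Let $G_\alpha$ be the graph of pairs of degree at least $\alpha n^{k-2}$, so that $G_\delta\subseteq G_\gamma$. By Lemma~\ref{expand}, $G_\gamma$ has no path of length $\ell$. Theorem~\ref{EG} gives
$$e(G_\gamma)\le(\ell-1)n/2\le(t+\tfrac12)n .$$
Let $B$ be the set of vertices of degree at least $\beta n$ in $G_\delta$. Then $|B|\le\ell/\beta$.

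\medskip
{\bf Claim 3.} $e(G_\delta-B)\le\delta\ell n$.

\medskip
{\it Proof of Claim 3.} For an edge $e$ of $G_\delta$, let $W(e)$ be the set of $w\notin e$ with $\deg_\cF(e\cup\{w\})\ge\frac\delta2n^{k-3}$. Since $\delta n^{k-2}\le\deg_\cF(e)\le|W(e)|n^{k-3}+\frac\delta2n^{k-2}$, we have $|W(e)|\ge\delta n/2$. By inclusion--exclusion, among any $\lceil4/\delta\rceil$ such sets some two share at least $\delta^2n/20$ vertices. Call a two-edge path $vuv'$ \emph{rich} if $|W(uv)\cap W(uv')|\ge\delta^2n/20$. Thus every subgraph of $G_\delta$ with a vertex of degree at least $\lceil4/\delta\rceil$ contains a rich path.

Suppose the claim fails, and let $N=\lceil30\ell/\delta^2\rceil$. Deleting at most $3N$ vertices from $G_\delta-B$ removes at most $3N\beta n\le\delta\ell n/2$ edges. This leaves a vertex of degree more than $\delta\ell\ge\lceil4/\delta\rceil$. So we can greedily select $N$ vertex-disjoint rich paths.

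Form a bipartite graph between these paths and the vertices outside all of them, joining $vuv'$ to $w$ when $w\in W(uv)\cap W(uv')$. It has at most $n$ vertices and at least $N(\delta^2n/20-3N)\ge\ell n$ edges. By Theorem~\ref{EG} it has a path of length $2\ell$. Hence it has a path $w_0R_1w_1\dots R_{\ell-1}w_{\ell-1}$, where the $R_i=v_iu_iv_i'$ are rich paths. The triples $\{w_{i-1},v_i,u_i\}$ and $\{u_i,v_i',w_i\}$ form a $3$-uniform linear path of length $2\ell-2\ge\ell$. Lemma~\ref{expand} now gives a copy of $\pkl$, a contradiction. \hfill$\Box$

\medskip
By Lemma~\ref{greedy} with $Z=[n]$, at most $k\delta\ell n^{k-1}$ members contain no edge of $G_\delta$. Together with Claim 3, this shows that at most $(k+1)\delta\ell n^{k-1}$ members avoid $B$. For $x\in B$ put
$$a_x=\deg_\cF(\{x\})\Big/\binom{n-1}{k-1},\qquad b_x=d_{G_\gamma}(x)/(n-1).$$
Since $|\cF|\ge t\binom{n-t}{k-1}\ge(1-\delta)t\binom{n-1}{k-1}$, we obtain
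\begin{equation}\label{suma}
\sum_{x\in B}a_x\ge(1-O(\delta))\,t .
\end{equation}
At most $\gamma n^{k-1}$ members through $x$ contain another vertex not adjacent to $x$ in $G_\gamma$. Hence $a_x\le b_x^{k-1}+O(\gamma)\le b_x^2+O(\gamma)$, and
\begin{equation}\label{sumroot}
\sum_{x\in B}\sqrt{a_x}\le\frac{e(G_\gamma)+|B|^2}{n-1}+O(\sqrt\gamma\,|B|)\le(1+\delta)\,t .
\end{equation}
We always have $\sqrt{a_x}\ge a_x$, and $\sqrt{a_x}-a_x\ge\e a_x/2$ when $a_x<1-\e$. Subtracting \eqref{suma} from \eqref{sumroot}, we see that the terms with $a_x<1-\e$ contribute $O(\delta/\e)t$ to \eqref{suma}. The other terms sum to at least $(1-\e)t$, and each is at most $1$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{asymptotic}}

Propositions~\ref{dense} and~\ref{sparse} both supply nearly $t$ vertices of nearly full degree. We show that this determines the structure of $\cF$.

\begin{proposition}\label{exact}
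There is $\e_0=\e_0(k)>0$ such that the following holds for $\ell\ge\ell_1(k)$ and $n\ge(k+1)\ell$. Let $\cF\subseteq\binom{[n]}k$ be $\pkl$-free with $|\cF|\ge\binom nk-\binom{n-t}k$, and suppose at least $(1-\e_0)t$ vertices have degree at least $(1-\e_0)\binom{n-1}{k-1}$. Then there is a $t$-set $S$ such that
\begin{enumerate}
\item if $\ell$ is odd, every member meets $S$;
\item if $\ell$ is even, any two members avoiding $S$ share at least two vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $1/\ell_1\ll\e_0\ll\beta\ll\eta\ll\gamma\ll1/k$. A $k$-set not in $\cF$ is \emph{missing}. Call $S$ \emph{admissible} if $|S|\le t$ and, for each $x\in S$, at most $\eta n^{k-1}$ missing sets meet $S$ exactly in $x$. Let $S$ be an admissible set of maximum size $s$. By assumption $s\ge(1-\e_0)t$. Put $t'=t-s$ and $q=\ell-2s$. Then
$$q\in\{2t'+1,\,2t'+2\},\qquad q\le3\e_0t .$$

A pair $xy$ with $x\in S$ and $y\notin S$ is \emph{bad} if more than $\gamma n^{k-2}$ missing sets contain $y$ and meet $S$ exactly in $x$. Otherwise it is \emph{good}. Each $x\in S$ lies in at most $k\eta n/\gamma$ bad pairs. Let $Z$ be the set of $y\notin S$ lying in more than $s/2$ bad pairs, and let $W=[n]\setminus(S\cup Z)$. Double counting gives
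\begin{equation}\label{missing}
|Z|\le\frac{2k\eta}\gamma\,n,\qquad\#\{\text{missing sets meeting }S\}\ge\frac{\gamma t}{3k}\,|Z|\,n^{k-2}.
\end{equation}

A vertex of a path is \emph{free} if it lies in only one edge. A linear path is \emph{open at one end} if its last edge has a free vertex in $W$. It is \emph{open at both ends} if, in addition, its first edge has a different free vertex in $W$.

\medskip
{\bf Claim 4.} The members avoiding $S$ do not contain vertex-disjoint linear paths $Q_1,\dots,Q_r$ with $q$ edges in total such that $Q_1$ is open at one end and the others are open at both ends.

\medskip
{\it Proof of Claim 4.} Suppose they do, and fix the $2r-1$ free vertices of $W$ given by the definition. Since $2r\le s/2$, we can match these by good pairs to distinct vertices of $S$. Label $S=\{x_1,\dots,x_s\}$ so that $x_1$ is matched to $Q_1$, and $x_{2i-2},x_{2i-1}$ are matched to the two ends of $Q_i$ for $2\le i\le r$.

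For each $i<s$ such that $x_i,x_{i+1}$ are not matched to the same path, choose a new vertex forming good pairs with both. Also choose a new vertex forming a good pair with $x_s$. Each $x_i$ now lies in two chosen good pairs, and these $2s$ pairs link the $Q_i$ into a single chain. Enlarge each pair to a member of $\cF$ using $k-2$ new vertices outside $S$.

All these choices are possible. Counting $S$ and the $Q_i$, at most $(k-1)\ell+1$ vertices are ever used, so at least $n/k$ are unused. Moreover $2k\eta n/\gamma<n/k$ and $\gamma n^{k-2}<\binom{\lceil n/k\rceil}{k-2}$. We obtain a linear path of length $q+2s=\ell$, a contradiction. \hfill$\Box$

\medskip
Split the members avoiding $S$ into $\cF_0,\cF_1,\cF_2$ according to whether they have zero, one, or at least two vertices in $W$. Lemma~\ref{greedy} gives $|\cF_0|\le k\ell|Z|^{k-1}$. It also gives $|\cF_1|\le kq|Z|n^{k-2}$, since otherwise $\cF_1$ would contain a path of length $q$ that is open at one end. By the first inequality in \eqref{missing} and the choice of constants,
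$$|\cF_0|+|\cF_1|\le\Big(\frac{2k^2\eta\ell}\gamma+3k\e_0t\Big)|Z|\,n^{k-2}\le\frac{\gamma t}{6k}\,|Z|\,n^{k-2}.$$
Combining this with the second inequality in \eqref{missing} and the lower bound on $|\cF|$, we get
\begin{equation}\label{F2}
|\cF_2|\ge\binom{n-s}k-\binom{n-t}k+\frac{\gamma t}{6k}\,|Z|\,n^{k-2}.
\end{equation}

\medskip
{\bf Claim 5.} $s=t$.

\medskip
{\it Proof of Claim 5.} Suppose $t'\ge1$, so that $q\le4t'$. Let $B$ be the set of vertices of degree at least $\beta n^{k-1}$ in $\cF_2$. Suppose $B$ contains $t'+1$ vertices. As $kqn^{k-2}<\beta n^{k-1}$, we can greedily choose $t'+1$ vertex-disjoint paths in $\cF_2$, each consisting of two members meeting in one of these vertices. If $q$ is odd, discard one member. Every member of $\cF_2$ has two vertices in $W$, so all these paths are open at both ends. This contradicts Claim 4. Hence $|B|\le t'$.

By Claim 4, $\cF_2$ has no $q$ disjoint members, so some set of at most $kq$ vertices meets all its members. Consequently at most $4kt'\beta n^{k-1}$ members of $\cF_2$ avoid $B$. By the maximality of $S$, each vertex outside $S$ lies in more than $\eta n^{k-1}$ missing sets that avoid $S$. Therefore
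$$|\cF_2|\le t'\left(\binom{n-s-1}{k-1}-\eta n^{k-1}+4k\beta n^{k-1}\right).$$
On the other hand, \eqref{F2} and $t'\le\e_0n$ give
$$|\cF_2|\ge t'\binom{n-t}{k-1}\ge t'\left(\binom{n-s-1}{k-1}-\e_0n^{k-1}\right).$$
These bounds are incompatible, because $4k\beta+\e_0<\eta$. \hfill$\Box$

\medskip
Now $q=1$ for odd $\ell$ and $q=2$ for even $\ell$. If $q=1$, Claim 4 shows that $\cF_2$ is empty. If $q=2$, it shows that any two members of $\cF_2$ share at least two vertices. In that case the Erd\H os--Ko--Rado theorem \cite{EKR} gives
\begin{equation}\label{EKR}
|\cF_2|\le\binom{n-t-2}{k-2},
\end{equation}
since $n-t$ is large. Equality holds only if $\cF_2$ consists of all $k$-subsets of $[n]\setminus S$ containing a fixed pair. In both cases $|\cF_2|\le n^{k-2}$. As $t>6k/\gamma$, inequality \eqref{F2} forces $Z=\emptyset$. So every member avoiding $S$ belongs to $\cF_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
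Let $\cF$ be $\pkl$-free with $|\cF|\ge|\cS(n,k,\ell)|$. We check that Proposition~\ref{exact} applies once $\ell$ is large. For $n\ge C(k,\e_0)\ell$ this follows from Proposition~\ref{sparse}. Suppose it failed for a sequence of families with $\ell\to\infty$ and $n<C(k,\e_0)\ell$. Along a subsequence we would have $n/\ell\to\nu$ with $\nu\ge k+1$ and $\nu>\theta_k$, contradicting item 2 of Proposition~\ref{dense}.

Proposition~\ref{exact} and \eqref{EKR} now give $|\cF|\le|\cS(n,k,\ell)|$, with equality only if $\cF$ is a copy of $\cS(n,k,\ell)$. The last assertion holds because $\frac43k\ge k+1$ and $\frac43k>\theta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
For $n\ge\frac43k\ell$ we have $p(\ell/n)=p_1(\ell/n)$, and $|\cS(n,k,\ell)|=(1+o(1))p_1(\ell/n)\binom nk$ uniformly in $n$. So Theorem~\ref{main} applies. For smaller $n$, pass to a subsequence on which $n/\ell$ converges. Item 1 of Proposition~\ref{dense} gives the upper bound, and the families $\cS(n,k,\ell),\cA_2,\dots,\cA_k$ give the lower bound.
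\end{proof}

\section{Remarks and Problems}

\subsection{Loose paths}
In the terminology of \cite{FJS}, a \emph{loose path} is a sequence of $k$-sets in which two sets intersect exactly when they are consecutive. In the range of Theorem~\ref{main}, the largest family with no loose path of length $\ell$ has $\binom nk-\binom{n-t}k$ members for odd $\ell$, and one more for even $\ell$.

For the lower bound, take all $k$-sets meeting a $t$-set, and for even $\ell$ add one further $k$-set. For the upper bound, a family of at least this size with no loose path of length $\ell$ is $\pkl$-free, so Proposition~\ref{exact} applies as above, with $Z=\emptyset$. If two members avoided $S$, they would intersect. The construction in Claim 4 would then extend them to a loose path of length $2t+2$.

\subsection{The constants}
Our value of $\ell_0$ depends on $k$ and is not explicit, because Section 4 uses regularity and compactness. Corollary~\ref{conj} does not need Sections 3 and 4, and so does not depend on \cite{VT}. Indeed, Propositions~\ref{sparse} and~\ref{exact} already give \eqref{formula} for $\ell\ge C(k)$ and $n\ge C(k)\ell$.

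\subsection{Almost spanning paths}
We have not treated the range $(k-1)\ell<n<(k+1)\ell$. In particular, the exact threshold for \eqref{formula} remains open for those $k$ with $\theta_k<k+1$. Disconnected families matter there. For example, $\theta_3\approx2.555$, but for $n/\ell$ slightly above $\theta_3$ the disjoint union of cliques on $2\ell$ and $n-2\ell$ vertices is still larger than $\cS(n,3,\ell)$.

\begin{problem}
Fix $k\ge3$ and let $\ell\to\infty$. Is $\ex_k(n,\pkl)$ asymptotically attained, for every $n$, by a vertex-disjoint union of cliques and families of the forms $\cA_j$ and $\cS(\cdot,k,\ell)$?
\end{problem}

\end{document}
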